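\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Ah}{\hat{A}}
\newcommand{\Tet}{\mathcal{T}^{\mathrm{et}}}
\newcommand{\mT}{\mu_{\mathrm{Tr}}}
\newcommand{\mTh}{\hat{\mu}^1_{\mathrm{Tr}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tD}{\widetilde{D}}

\newtheorem{RecThm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dem}{\noindent\textbf{Proof: }}
\newcommand{\rem}{\noindent\textbf{Remark: }}
\newcommand{\carre}{\hfill$\Box$\par\medskip}

\begin{document}

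\title{LAURENT POLYNOMIALS AND THE VOLUME FORM\\ ON MODULI SPACES OF FLAT SURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen showed that moduli spaces of flat surfaces with an erasing forest are properly discontinuous quotients of flat complex affine manifolds carrying an invariant parallel volume form. He also showed that this form recovers, up to constants, the period volume of translation surfaces and Thurston's complex hyperbolic volume. We give a short proof of these results. Once one more point is removed from the surface, any two ways of cutting it into a polygon give two bases of the same free module over a ring of Laurent polynomials. The change of basis has a monomial as determinant, and therefore preserves volume. This one remark gives independence of the triangulation, independence of the erasing tree, and invariance under the mapping class group.
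\end{abstract}

\section{Introduction}

A flat surface with cone points can be cut open into a polygon, and the side vectors of the polygon serve as coordinates on the moduli space. For translation surfaces, two such systems of coordinates differ by an invertible integer matrix, so they define the same volume. When the sides are glued by rotations there is in general no invariant lattice, and the existence of a natural volume is less clear. The following theorem, stated precisely in Section \ref{secBack}, is the main result of \cite{N1}.

\begin{RecThm}[Nguyen]
Fix the cone angles and the type of the erasing forest. The Teichm\"uller space of flat surfaces with erasing forest and unit parallel vector field is a flat complex affine manifold. The mapping class group of the forest acts on it properly discontinuously and leaves invariant a parallel volume form $\mT$.

For translation surfaces, $\mT$ is proportional to the volume form given by the periods.

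In genus zero, $\mT$ induces a volume form $\mTh$ on the moduli space of surfaces of area one. When every cone angle is below $2\pi$, this form is proportional to Thurston's complex hyperbolic volume form.
\end{RecThm}

The central difficulty is to show that the locally defined volume forms agree. In \cite{N1} one joins two geodesic triangulations by flips and computes the effect of a flip. A second argument, by cutting and gluing, deals with a change of tree in genus zero. The connectedness of the flip graph can also be obtained from Delaunay triangulations \cite{BS} or from Tahar's proof \cite{Ta}. Another approach, due to Veech \cite{V} and adapted to $d$-differentials in \cite{N2}, builds a volume form from the twisted intersection pairing. It uses Poincar\'e duality and a separate study of the kernel created by the angles in $2\pi\N$. Its normalization is also different, so a further computation would be needed to recover the forms of \cite{N1}.

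We use no flips, no exchange of trees and no duality. Instead we keep the argument that works for translation surfaces, and replace $\Z$ by $\Lambda=\Z[t_1^{\pm1},\dots,t_r^{\pm1}]$. The determinant of an invertible matrix over $\Lambda$ is a signed monomial, so it has modulus one when the $t_j$ are replaced by rotations. The comparison with Thurston's volume then follows from homogeneity, without computation in coordinates. For translation surfaces we find that the constant is $1$ on every component.

Several ingredients are borrowed. The twisted period map goes back to Deligne--Mostow \cite{DM}, who use the edges of trees as twisted cycles, and to Veech \cite{V}. Charts obtained by deforming triangles come from \cite{Th,V,N1}, and we deduce proper discontinuity from the map to Teichm\"uller space as in \cite{N1}. The remark on units of $\Lambda$ is standard in the theories of Reidemeister torsion \cite{Mi} and of the Magnus representation \cite[Section 4.4]{Sa}, and $\mT$ is already described as a torsion in \cite{N1}. Closest in spirit is the work of Apisa and Salter \cite{AS}, who study determinants of mapping classes on twisted cocycles to construct measures on spaces of dilation surfaces. Our contribution is to present the changes of coordinates of \cite{N1} as changes of basis over $\Lambda$, so that no determinant has to be computed.

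\section{Background and statement of main results}\label{secBack}

\subsection{Flat surfaces}

Let $S$ be a closed connected oriented surface of genus $g$, and let $V=\{p_1,\dots,p_n\}\subset S$, where $n>0$ and $2g+n-2>0$. Fix positive numbers $\alpha_1,\dots,\alpha_n$ with sum $2\pi(2g+n-2)$, and put
$$X=S\setminus V,\qquad r=2g+n-1.$$
A \emph{flat structure} is a Euclidean structure on $X$ with a cone point of angle $\alpha_i$ at each $p_i$. We regard a marked flat surface as a flat structure on $S$, by pulling back under the marking. Homeomorphisms and isotopies of $S$ preserve the orientation and fix each $p_i$. A \emph{graph} is a finite graph embedded in $S$ with vertex set $V$. Loops and multiple edges are allowed, in triangulations as well. We use two classical results.

\begin{itemize}
\item[(A)] For any flat structure, a geodesic graph (possibly without edges) is contained in a geodesic triangulation with vertex set $V$. See \cite[Section 2]{BS}, applied to the surface cut along the graph.
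\item[(B)] The Teichm\"uller space $\Tt(g,n)$ of marked conformal structures, with the Teichm\"uller distance, is contractible. The pure mapping class group $\Gamma(g,n)$ acts on it properly discontinuously \cite[Chapters 10--12]{FM}.
\end{itemize}

On a complex vector space we identify positive parallel volume forms with Haar measures. The \emph{quotient} of a Haar measure by independent linear forms $\ell_1,\dots,\ell_k$ is the Haar measure on their common kernel whose product with the Lebesgue measure in the variables $\ell_1,\dots,\ell_k$ is the given measure. By Fubini's theorem, quotients can be taken in stages.

\subsection{Erasing forest}

\begin{definition}
A graph $\Ah$ without cycles is an {\em erasing forest} for a flat structure if it is geodesic and the holonomy of each loop in $S\setminus\Ah$ is a translation.
\end{definition}

Fix a forest $\Ah$ which is erasing for some flat structure. Consider the pairs formed by such a structure and a unit parallel vector field $\xi$ on $S\setminus\Ah$. The space $\Tet(\Ah)$ is the set of these pairs, modulo the homeomorphisms which preserve $\Ah$ and are isotopic to the identity. The subgroup $\Gamma(S,\Ah)\subset\Gamma(g,n)$ of classes of homeomorphisms preserving $\Ah$ acts on it, and the quotient is the moduli space.

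Let us recall the local volume forms of \cite[Section 7.1]{N1}. Suppose that a triangulation $T\supset\Ah$ is geodesic. Slit $S$ along $\Ah$, so that each edge of the forest has two banks $a,\bar a$. Measure every oriented edge $e$ of the slit surface by its vector $z(e)\in\C$ in Euclidean charts where $\xi=\imath$. These numbers satisfy
\begin{equation}\label{eqN}
\pm z(e)\pm z(e')\pm z(e'')=0,\qquad z(\bar a)+e^{\imath\theta_a}z(a)=0,
\end{equation}
with one equation for each triangle and one for each edge of $\Ah$; the $\theta_a$ are constants. The form $\mu_T$ is the pull-back, under $(z(e))_e$, of the quotient of Lebesgue measure by the left sides of (\ref{eqN}). If all the $\alpha_i$ lie in $2\pi\N$, these left sides add up to zero with suitable signs, and any one of them is omitted. This is the normalization by the four-term exact sequence in \cite{N1}.

\subsection{Main results}

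\begin{theorem}\label{thA}
The edge vectors make $\Tet(\Ah)$ a flat complex affine manifold. Its dimension is $2g+n-1$ if all the $\alpha_i$ lie in $2\pi\N$, and $2g+n-2$ if not. The action of $\Gamma(S,\Ah)$ is affine and properly discontinuous. The forms $\mu_T$ are the restrictions of one invariant parallel volume form $\mT$.
\end{theorem}

If $\Ah=V$, the moduli space is a stratum of holomorphic $1$-forms with numbered zeros. Let $\mu_0$ be Lebesgue measure in the periods along a basis of $H_1(S,V;\Z)$.

\begin{proposition}\label{prB}
If $\Ah=V$, then $\mT=\mu_0$.
\end{proposition}

For $g=0$, let $\Tt^*$ be the set of flat structures up to isotopy, and $\Tt_1^*$ the subset where the area is one. Let $\Gamma(0,n)$ act on $\Tt^*\times\Sph^1$ through the first factor.

\begin{theorem}\label{thC}
The space $\Tt^*\times\Sph^1$ has a flat complex affine structure of dimension $n-2$ for which the action of $\Gamma(0,n)$ is affine and properly discontinuous. The spaces $\Tet(A)$, where $A$ ranges over the trees with vertex set $V$, form an open cover of it. Their volume forms coincide on overlaps and define a $\Gamma(0,n)$-invariant form $\mT$.
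\end{theorem}

\begin{proposition}\label{prD}
The form $\mT$ induces a volume form $\mTh$ on $\Tt_1^*/\Gamma(0,n)$. If $\alpha_i<2\pi$ for all $i$, it is a constant multiple of the complex hyperbolic volume form.
\end{proposition}

Theorem \ref{thA} occupies Sections \ref{secAff} to \ref{secVol}, the main step being Proposition \ref{prKey}. The other three statements are proved in Sections \ref{secTrans}, \ref{secZero} and \ref{secHyp}.

\section{Flat complex affine structure}\label{secAff}

\subsection{The period map}

Let $\tX\to X$ be the maximal abelian covering. Its deck group $G=H_1(X;\Z)\simeq\Z^r$ is written multiplicatively, and $\Lambda=\Z[G]$ is a ring of Laurent polynomials in $r$ variables.

A \emph{frame} of a flat structure is a $1$-form $\omega$ on $\tX$ which is locally the differential of an oriented isometric chart. Since rotations commute, frames exist, and they are unique up to a factor in $\Sph^1$. They satisfy $t^*\omega=\rho(t)\omega$ for $t\in G$, where the character $\rho:G\to\Sph^1$ is the linear holonomy. On a small positive loop $\delta_i$ about $p_i$ we have $\rho(\delta_i)=e^{\imath\alpha_i}$. A frame determines its flat structure.

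Fix $\rho$, and let $\F$ be the set of frames with character $\rho$, modulo pull-back by isotopies of $S$ starting at the identity, lifted to $\tX$. For a graph $K$, let $\U_K\subset\F$ be the set of points having a representative for which $K$ is geodesic.

Let $D\subset X$ be a union of small disjoint closed discs centered and punctured at the $p_i$, and let $\tD$ be its preimage in $\tX$. Put
$$M=H_1(\tX,\tD;\Z),\qquad E=\mathrm{Hom}_\Lambda(M,\C),$$
where $\Lambda$ acts on $\C$ through $\rho$. Shrinking $D$ does not change $M$. Hence lifts of homeomorphisms act on $M$, lifted isotopies act trivially, and a lift of an oriented edge of a graph defines a class in $M$.

A frame has a primitive on $\tD$ which tends to $0$ at the cone points. We can therefore integrate it over a class in $M$, prolonging the ends of a cycle radially to the cone points. This defines the \emph{period map}
$$P:\F\longrightarrow E.$$

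\subsection{Computation of the dimension}

A \emph{cut graph} is a graph $K$ whose complement is an open disc. By Euler's formula it has $r$ edges. Every triangulation contains one, namely the edges not crossed by a spanning tree of the dual graph.

Choose oriented lifts $e_1,\dots,e_r$ of the edges of $K$. Take a point $o\in S\setminus K$, and shrink $D$ so that it misses $o$. Let $\tX_o$ be the preimage of $X\setminus\{o\}$, and put
$$M_o=H_1(\tX_o,\tD;\Z).$$
Let $c\in M_o$ be the class of a small positive circle about a lift of $o$. Notice that $M_o$ and $c$ depend on $o$ and its lift, but not on $K$.

\begin{lemma}\label{lmFree}
The $\Lambda$-module $M_o$ is free with basis $e_1,\dots,e_r$, and $M=M_o/\Lambda c$.
\end{lemma}

\dem We may assume that $K$ meets $D$ in radii. Pushing away from $o$ retracts $X\setminus\{o\}$ by deformation onto $D\cup(K\setminus V)$, which is $D$ with $r$ arcs attached. Lifting this retraction proves the first assertion. The second is the exact sequence of the triple $(\tX,\tX_o,\tD)$, which by excision reads
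$$\Lambda\simeq H_2(\tX,\tX_o)\longrightarrow M_o\longrightarrow M\longrightarrow H_1(\tX,\tX_o)=0,$$
the first arrow sending $1$ to $c$.\carre

The circle $c$ is homologous to the boundary of a lift of the disc $S\setminus K$. Thus $c=\sum_j(s_j-s_j')e_j$ with $s_j,s'_j\in G$. In the coordinates $z_j=z(e_j)$, the lemma identifies $E$ with the kernel of the linear form
\begin{equation}\label{eqL}
\ell(z)=z(c)=\sum_{j=1}^r\big(\rho(s_j)-\rho(s_j')\big)z_j
\qquad\text{on }\ \mathrm{Hom}_\Lambda(M_o,\C)\simeq\C^r.
\end{equation}
The equation $\ell=0$ says that the polygon closes up. Up to inversion, $s_j^{-1}s_j'$ is the class of a loop which crosses $K$ just once, in its $j$-th edge, and these loops generate $\pi_1(X)$. Hence $\ell$ vanishes identically if and only if $\rho=1$, and
\begin{equation}\label{eqDim}
\dim E=r\ \text{ if }\rho=1,\qquad \dim E=r-1\ \text{ otherwise.}
\end{equation}

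\subsection{Local charts}

\begin{proposition}\label{prChart}
As $T$ ranges over the triangulations, the maps $P:\U_T\to E$ form an atlas of $\F$ whose transition maps are identities. The resulting manifold is Hausdorff, each $\U_K$ is open, and the map $\Xi:\F\to\Tt(g,n)$ which records the conformal structure is continuous.
\end{proposition}

\dem The sets $\U_T$ cover $\F$ by (A).

\emph{Injectivity.} Suppose that $T$ is geodesic for two frames with equal periods. Each triangle has the same shape in both structures, so there is an isometry between them which preserves every triangle and every oriented edge. By Alexander's trick it is isotopic to the identity through maps preserving these cells. Its lift preserves each lifted triangle, and so matches the two frames.

\emph{Open image.} Let $x\in\U_T$, and let $z\in E$ be close to $P(x)$. The values of $z$ on the sides of a lifted triangle add up to zero and bound a positively oriented Euclidean triangle. Changing the lift by $t\in G$ rotates this triangle by $\rho(t)$. Gluing the triangles gives a cone metric on $S$, with a frame of character $\rho$. Its cone angles depend continuously on $z$ and are fixed modulo $2\pi$ by $\rho$, so they equal the $\alpha_i$. We obtain a point $x_z\in\U_T$, and $P(x_z)=z$ because the lifted edges generate $M$. The piecewise affine map from $x$ to $x_z$ has dilatation tending to $1$ as $z\to P(x)$. Thus $\Xi$ is continuous in the chart.

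\emph{Open overlaps.} Suppose that $x$ also lies in $\U_K$. After an isotopy of $K$, both $T$ and $K$ are geodesic for the same representative. An edge of $K$ which is not in $T$ passes through a finite chain of triangles. When the chain is unfolded in the plane, the edge becomes a segment which joins a vertex of the first triangle to a vertex of the last, and crosses each intermediate side transversally at an interior point. This is an open condition on $z$. The crossing points move continuously, so they keep their order along each edge of $T$. For $z$ near $P(x)$ the new segments therefore form a graph isotopic to $K$, and $x_z\in\U_K$. Taking $K$ to be a triangulation shows that we have an atlas; the general case shows that $\U_K$ is open.

\emph{Separation.} Suppose that $\Xi(x)=\Xi(x')$. Represent $x,x'$ by frames $\omega,\omega'$ with the same conformal structure. The holomorphic function $\omega'/\omega$ is $G$-invariant, so it descends to $X$. In a holomorphic coordinate $w$ at $p_i$, both $|\omega|$ and $|\omega'|$ are comparable to $|w|^{\alpha_i/2\pi-1}|dw|$. The function is therefore bounded, hence constant (compare \cite{Tr}). This shows that
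\begin{equation}\label{eqFib}
\Xi(x)=\Xi(x')\quad\Longleftrightarrow\quad x'\in\C^*x.
\end{equation}
Since $P$ is $\C^*$-equivariant and never zero, the continuous map $(\Xi,P)$ is injective. So $\F$ is Hausdorff.\carre

\section{Action of the mapping class group}\label{secMCG}

Let $\gamma$ be a homeomorphism which preserves $\rho$. Any lift $\tilde\gamma$ acts on $\F$ by pull-back. It maps $\U_{\gamma(T)}$ onto $\U_T$, and
\begin{equation}\label{eqEquiv}
P(\tilde\gamma^*\omega)=P(\omega)\circ\tilde\gamma_*.
\end{equation}
Thus $\tilde\gamma$ acts by an affine automorphism.

We now return to the forest. It lies in a disjoint union of discs, so $G$ is generated by the $\delta_i$ and the loops in $S\setminus\Ah$. Consequently all the structures for which $\Ah$ is erasing have the same character $\rho$, which we use to define $\F$. This character is preserved by every homeomorphism preserving $\Ah$. It is trivial exactly when all the $\alpha_i$ lie in $2\pi\N$.

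Fix a component $W$ of the preimage in $\tX$ of the connected set $S\setminus\Ah$. To a unit parallel field $\xi$, associate the frame for which $\omega(\xi)=\imath$ on $W$.

\begin{lemma}\label{lmForest}
This rule identifies $\Tet(\Ah)$ with the open set $\U_{\Ah}\subset\F$.
\end{lemma}

\dem If $\Ah$ is geodesic for a structure of character $\rho$, then it is erasing, and the rule is a bijection from unit parallel fields to frames. We have to compare the two equivalence relations. Let $h$ be an isometry between two such structures which is isotopic to the identity, and let $\tilde h$ be the lift given by the isotopy.

First, $h$ preserves each edge $a$ of $\Ah$. Otherwise $a$ and $h(a)$ would be distinct isotopic geodesic arcs. Two subarcs would then bound a disc with no point of $V$ inside, by the bigon criterion \cite[Section 1.2]{FM}. The Gauss--Bonnet formula would force the two angles of this disc to add up to zero, which is impossible.

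Second, $h$ matches the vector fields if and only if $\tilde h$ matches the frames. If $\Ah$ has no edge, then $\rho=1$ and the frames descend to $X$, so this is clear. Otherwise, take a lift $\tilde a$ of an edge $a$ which has $W$ on its left. The period of $\tilde a$ is the vector of the left bank of $a$ in a chart where $\xi=\imath$. Since $h$ preserves this bank and $\tilde h$ acts trivially on $M$, both conditions say that the two frames have the same (nonzero) period along $\tilde a$.\carre

By Proposition \ref{prChart} and (\ref{eqDim}), $\Tet(\Ah)$ is a flat complex affine manifold of the announced dimension. A homeomorphism preserving $\Ah$ acts on it as any of its lifts preserving $W$, hence affinely. The map $\Xi$ is continuous and equivariant for $\Gamma(S,\Ah)\subset\Gamma(g,n)$, so the action is properly discontinuous by (B).

\section{Volume form}\label{secVol}

\subsection{Definition and invariance}

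In this subsection $\rho$ is any unitary character. For a cut graph $K$, let $\nu_K$ be the following Haar measure on $E$. If $\rho=1$, it is Lebesgue measure in $z_1,\dots,z_r$. If $\rho\neq1$, it is the quotient of that measure by the form $\ell$ of (\ref{eqL}). Moving $o$ within $S\setminus K$ does not change the expression of $\ell$, and changing its lift multiplies $\ell$ by a number of modulus one. So $\nu_K$ depends on neither choice.

\begin{proposition}\label{prKey}
The measure $\nu=\nu_K$ does not depend on $K$ or on the oriented lifts of its edges.
\end{proposition}

\dem Given two cut graphs $K$ and $K'$, choose $o$ outside both. By Lemma \ref{lmFree}, their lifted edges are two bases of the same $\Lambda$-module $M_o$. The matrix $B$ relating them is invertible over $\Lambda$, so $\det B$ is a unit of $\Lambda$. The units of $\Lambda$ are the elements $\pm t$ with $t\in G$: indeed, the difference between the highest and lowest exponents of a given variable is additive under products, so it vanishes for a unit. Hence
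$$|\det\rho(B)|=|\rho(t)|=1.$$
The two systems of coordinates on $\mathrm{Hom}_\Lambda(M_o,\C)$ thus define the same Lebesgue measure. The linear form $\ell(z)=z(c)$ is also the same for both.\carre

\begin{corollary}\label{corInv}
The parallel volume form $\mu=P^*\nu$ on $\F$ is invariant under $\Sph^1$ and under every lift of a homeomorphism $\gamma$ preserving $\rho$.
\end{corollary}

\dem Scalars of modulus one preserve any Haar measure on $E$. The linear map in (\ref{eqEquiv}) carries the coordinates and the equation attached to $\gamma(K)$ to those attached to $K$. It therefore sends $\nu_{\gamma(K)}=\nu$ to $\nu_K=\nu$.\carre

\subsection{Identification with the forms $\mu_T$}

\begin{lemma}\label{lmId}
Let $T$ be a triangulation containing $\Ah$. On $\U_T$, the map $(z(e))_e$ is $P$ followed by a linear isomorphism from $E$ onto the solution space of (\ref{eqN}), and $\mu_T=\mu$.
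\end{lemma}

\dem Since $S\setminus\Ah$ is connected, the dual graph of $T$ has a spanning tree which does not cross $\Ah$. Choose a root for this tree. The edges it does not cross form a cut graph $K\supset\Ah$. Lift the disc $S\setminus K$ into $W$, and take for $e_j$ one of its two sides above the $j$-th edge of $K$. Then $z_1,\dots,z_r$ are among the variables of (\ref{eqN}).

The other variables are one bank of each edge of $\Ah$, and the edges crossed by the dual tree. Each of these banks is determined by its bank equation. Then, going from the leaves to the root, each triangle other than the root determines the side it shares with its parent. These equations form a triangular system in the other variables, with diagonal entries of modulus one. The quotient of Lebesgue measure by them is therefore Lebesgue measure in $z_1,\dots,z_r$.

Only the equation of the root is left. Modulo the others, it is the sum of the oriented boundaries of all the triangles. This is the sum of the side vectors of the disc $S\setminus K$, which is $\ell(z)$. If $\rho\neq1$, taking the quotient by it gives $\nu_K$. If $\rho=1$, we omit it and again obtain $\nu_K$.\carre

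By (A), these sets $\U_T$ cover $\Tet(\Ah)$. Put $\mT=\mu$. Lemma \ref{lmId}, Corollary \ref{corInv} and Section \ref{secMCG} together prove Theorem \ref{thA}.\carre

\section{Proof of Proposition \ref{prB}}\label{secTrans}

If $\Ah=V$, then $\rho=1$, and the frame descends to the holomorphic $1$-form of the translation surface. The edges of a cut graph are a basis of $H_1(S,V;\Z)$, since the only $2$-cell has zero boundary. The $z_j$ are the periods along this basis, and $\nu$ is Lebesgue measure in the $z_j$. This is the definition of $\mu_0$.\carre

\section{Flat surfaces of genus zero}\label{secZero}

In this section we prove Theorem \ref{thC}. For $g=0$ the $\delta_i$ generate $G$, so all flat structures have the same character $\rho$, and $\F/\Sph^1=\Tt^*$. Since $\sum\alpha_i<2\pi n$, some angle is less than $2\pi$. Thus $\rho\neq1$ and $\dim\F=n-2$.

\subsection{Independence of the tree}

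The complement of a tree $A$ with vertex set $V$ is a disc, so $A$ is erasing whenever it is geodesic. By Lemma \ref{lmForest} we have $\Tet(A)=\U_A$. These open sets cover $\F$, since a geodesic triangulation contains a spanning tree. By Lemma \ref{lmId}, the volume form of $\Tet(A)$ is the restriction of $\mu$, whatever the tree $A$.

\medskip

\rem In \cite{N1} the identification of $\Tet(A)$ with an open subset of $\Tt^*\times\Sph^1$ is only specified up to rotations of the circles. This has no effect on $\mu$. Being $\Sph^1$-invariant, $\mu$ is locally the product of a measure on $\Tt^*$ and the Haar measure of the circle.

\subsection{The product structure and the group action}

It remains to identify $\F$ equivariantly with $\Tt^*\times\Sph^1$. Represent $\tau\in\Tt(0,n)$ by the Riemann sphere with marked points $b_1,\dots,b_n$, where $b_1=0$, $b_2=1$ and $b_n=\infty$. The tuple $b$ depends only on the $\Gamma(0,n)$-orbit of $\tau$. The maximal abelian covering of this punctured sphere has an explicit model, which carries the Schwarz--Christoffel frame:
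$$Y_b=\{(w,u_1,\dots,u_{n-1})\in\C^n:\ e^{u_j}=w-b_j\},\qquad
\omega_b=\exp\Big(\sum_{j<n}\Big(\frac{\alpha_j}{2\pi}-1\Big)u_j\Big)\,dw.$$
The marking lifts to a homeomorphism $\psi_\tau:\tX\to Y_b$. Up to lifted isotopy, two choices differ by a deck transformation. As $\Tt(0,n)$ is simply connected, we can choose $\psi_\tau$ continuously in $\tau$.

By (\ref{eqFib}), each point of $\F$ above $\tau$ is $\lambda\,\psi_\tau^*\omega_b$ for a unique $\lambda\in\C^*$. The flat structure and the number $\lambda/|\lambda|$ identify $\F$ with $\Tt^*\times\Sph^1$.

Any homeomorphism $\gamma$ fixes the classes $\delta_i$, hence preserves $\rho$. Choose its lift so that $\psi_\tau\circ\tilde\gamma=\psi_{\gamma^*\tau}$, up to lifted isotopy, for one $\tau$. By connectedness this holds for every $\tau$, so $\tilde\gamma$ acts by $(\tau,\lambda)\mapsto(\gamma^*\tau,\lambda)$. This is the prescribed action of $\Gamma(0,n)$ on $\Tt^*\times\Sph^1$. It is affine by (\ref{eqEquiv}) and preserves $\mu$ by Corollary \ref{corInv}. It is properly discontinuous by (B), since $\Xi$ is continuous and equivariant.\carre

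\section{Comparison with the complex hyperbolic volume form}\label{secHyp}

We keep $g=0$, and denote by $f$ the area function on $\F$.

\begin{lemma}\label{lmArea}
There is a Hermitian form $Q$ on $E$ such that $f=Q\circ P$ on all of $\F$.
\end{lemma}

\dem Fix a cut graph $K$ and a lift of the disc $S\setminus K$. Let $v_1,\dots,v_{2r}$ be the linear forms on $E$ given by its successive oriented sides. Each point of $\F$ has a representative for which $K$ is piecewise geodesic. Develop the disc in the plane. By Stokes' formula, $f$ is the signed area enclosed by the developed boundary.

Replacing a side by its chord changes this quantity by the signed area between the two. Paired sides differ by a direct isometry and are traversed in opposite directions, so these changes cancel. Hence $f$ is the signed area of the polygon of chords, which is
$Q=\frac12\sum_{j<k}\mathrm{Im}(\bar v_jv_k)$.\carre

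\noindent\textbf{Proof of Proposition \ref{prD}: }Identify $\Tt_1^*$ with $\F/\C^*$. Let $q$ be the quotient map and $J$ the complex structure. As in \cite{N1}, the induced form is defined, up to the sign fixing its orientation, by
$$q^*\mTh\wedge df\wedge(df\circ J)=\mT\qquad\text{at the points where }f=1.$$
This determines $\mTh$, because $df\wedge(df\circ J)$ is an area form on each $\C^*$-orbit and all the data are $\Sph^1$-invariant. They are also $\Gamma(0,n)$-invariant, so $\mTh$ descends to the moduli space.

The same formula, with $\nu$ and $Q$ in place of $\mT$ and $f$, defines a volume form $\hat\nu$ on $\mathbb{B}=\{Q>0\}/\C^*$. By Lemma \ref{lmArea}, $\mTh$ is the pull-back of $\hat\nu$ under the local diffeomorphism $\F/\C^*\to\mathbb{B}$ induced by $P$.

Suppose now that all the $\alpha_i$ are less than $2\pi$. Thurston's metric is defined as follows \cite{Th}: the area, as a Hermitian form in the edge vectors, has signature $(1,n-3)$, so $\mathbb{B}$ is a complex hyperbolic space, and one pulls back its metric under this same map. The elements of the unitary group $\mathrm{U}(Q)$ have determinant of modulus one. They preserve $\nu$ and $Q$, and hence $\hat\nu$. They also preserve the hyperbolic volume form, and they act transitively on $\mathbb{B}$. The ratio of the two forms is therefore constant.\carre

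\begin{thebibliography}{99}

\bibitem{AS} P. Apisa and N. Salter, \emph{Invariant measures on moduli spaces of twisted holomorphic $1$-forms and strata of dilation surfaces}, arXiv:2507.10685.

\bibitem{BS} A. I. Bobenko and B. A. Springborn, \emph{A discrete Laplace--Beltrami operator for simplicial surfaces}, Discrete Comput. Geom. 38 (2007), 740--756.

\bibitem{DM} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986), 5--89.

\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

\bibitem{Mi} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966), 358--426.

\bibitem{N1} D.-M. Nguyen, \emph{Triangulations and volume form on moduli spaces of flat surfaces}, Geom. Funct. Anal. 20 (2010); arXiv:1002.3279.

\bibitem{N2} D.-M. Nguyen, \emph{Volume forms on moduli spaces of $d$-differentials}, Geom. Topol. 26 (2022); arXiv:1902.04830.

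\bibitem{Sa} T. Sakasai, \emph{A survey of Magnus representations for mapping class groups and homology cobordisms of surfaces}, arXiv:1005.5501.

\bibitem{Ta} G. Tahar, \emph{Geometric triangulations and flips}, C. R. Math. Acad. Sci. Paris 357 (2019); arXiv:1707.00310.

\bibitem{Th} W. P. Thurston, \emph{Shapes of polyhedra and triangulations of the sphere}, Geom. Topol. Monogr. 1 (1998), 511--549.

\bibitem{Tr} M. Troyanov, \emph{Les surfaces euclidiennes \`a singularit\'es coniques}, Enseign. Math. 32 (1986), 79--94.

\bibitem{V} W. A. Veech, \emph{Flat surfaces}, Amer. J. Math. 115 (1993), 589--689.

\end{thebibliography}

\end{document}
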